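\documentclass{amsart}

\usepackage{amsmath,amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Wave breaking in the full range of weak dispersion]
{Wave breaking for the Whitham equation \\ in the full range of weak fractional dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Whitham equation with fractional dispersion of any order $0<\alpha<1$, we prove that every finite-time singularity is wave breaking, and that every sufficiently steep or sufficiently tall datum produces one. Both facts come from a scale-invariant bound for the lifespan in terms of a single difference quotient of the datum. The bound contains a logarithm, which we show to be necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

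This paper concerns the singularities of real-valued solutions of
\begin{equation}\label{E:main}
\partial_tu+Lu+u\partial_xu=0,\qquad u(x,0)=\phi(x),\qquad x\in\mathbb{R}.
\end{equation}
Here $L=\mathcal{H}\Lambda^\alpha$ is the Fourier multiplier with symbol $-i\,\mathrm{sgn}(\xi)|\xi|^\alpha$, and $0<\alpha<1$. For some $c_\alpha>0$,
\begin{equation}\label{def:L}
Lf(x)=\int^\infty_{-\infty}K(y)(f(x-y)-f(x))~dy,\qquad K(y)=c_\alpha\frac{\mathrm{sgn}(y)}{|y|^{1+\alpha}}.
\end{equation}
Cutting the integral at $|y|=\delta$ gives
\begin{equation}\label{I:L}
\|Lf\|_{L^\infty}\leq C(\delta^{-\alpha}\|f\|_{L^\infty}+\delta^{1-\alpha}\|f'\|_{L^\infty})\qquad\text{for all $\delta>0$}.
\end{equation}
For $\phi\in H^3(\mathbb{R})$, let $T\in(0,\infty]$ be the maximal time of existence, and let
\[
m(t)=\inf_{x\in\mathbb{R}}\partial_xu(x,t).
\]
By {\em wave breaking} we mean that the slope, but not the height, becomes unbounded in finite time:
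\begin{equation}\label{def:breaking}
T<\infty,\qquad \sup_{0\leq t<T}\|u(t)\|_{L^\infty}<\infty,\qquad \liminf_{t\to T-}m(t)=-\infty.
\end{equation}

\

Whitham \cite{Whitham} expected this behavior when the dispersion of water waves is coupled to the Burgers nonlinearity. At high frequencies his model corresponds to $\alpha=1/2$. Early results for related kernels are in \cite{NS94} and \cite{CE98}. The endpoint $\alpha=1$ is the Burgers equation in a moving frame. The endpoint $\alpha=0$ is the Burgers--Hilbert equation, for which boundedness was proved in \cite{BN} and breaking in \cite{Yang} and \cite{SW}.

For $0<\alpha<1$, Castro, C\'ordoba and Gancedo \cite{CCG} (see also \cite{Hur12}) showed that some smooth solutions have a finite lifespan, without deciding whether they stay bounded. Hur and Tao \cite{HT} proved wave breaking for steep Gevrey data when $\alpha<1/2$, and for steep Sobolev data when $\alpha<1/3$. They asked about the rest of the range. Hur \cite{Hur17} reached $\alpha<2/3$ for Gevrey data. Saut and Wang \cite{SW} reached $\alpha<3/5$ for $H^3$ data, and Botelho, Nguyen and Roy \cite{BNR} recently simplified the criterion in that range. Oh and Pasqualotto \cite{OP} constructed breaking solutions for every $\alpha<1$ near self-similar solutions of the Burgers equation. Their construction requires $\alpha<2k/(2k+1)$ and produces a set of data of codimension $2k-2$. To our knowledge, no open set of data was known to lead to wave breaking for any $\alpha\in[2/3,1)$.

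\

We treat the whole range and arbitrary data.

\begin{theorem}[Wave breaking for $0<\alpha<1$]\label{thm:main}
Let $0<\alpha<1$. There is a constant $C_0$, depending only on $\alpha$, such that the following hold for every $\phi\in H^3(\mathbb{R})$.

{\rm(i)} Let $x\in\mathbb{R}$ and $h>0$, and put
\[
D=\phi(x)-\phi(x+h),\qquad \Omega=\sup_{|y-z|\leq h}|\phi(y)-\phi(z)|.
\]
If $D>0$, then
\begin{equation}\label{E:lifespan}
\frac1T\geq\frac Dh-\frac{C_0}{h^\alpha}\Big(1+\log\frac\Omega D\Big).
\end{equation}

{\rm(ii)} For all $t\in[0,T)$,
\begin{equation}\label{E:height}
\|u(t)\|_{L^\infty}\leq\max\Big\{\Big(\frac{16\|\phi\|_{L^2}^2}{\max(t,T-t)}\Big)^{1/3},\ C_0\|\phi\|_{L^2}^{\frac{2-2\alpha}{3-2\alpha}}\Big\}.
\end{equation}

{\rm(iii)} If $T<\infty$, then wave breaking occurs. Moreover, for some $C_\phi\in\mathbb{R}$,
\begin{equation}\label{E:average}
\int_0^tm(s)~ds\leq\frac45\log(T-t)+C_\phi\qquad\text{for all $t\in[0,T)$}.
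\end{equation}
\end{theorem}

In particular, the wave breaks as soon as
\[
D>C_0h^{1-\alpha}\Big(1+\log\frac\Omega D\Big)\ \text{ for some $x$ and $h$,}\qquad\text{or}\qquad
\|\phi\|_{L^\infty}>C_0\|\phi\|_{L^2}^{\frac{2-2\alpha}{3-2\alpha}}.
\]
Neither condition involves a derivative of $\phi$. Both are open, and both are invariant under the scaling $\phi\mapsto\lambda^{\alpha-1}\phi(\lambda\,\cdot)$ of \eqref{E:main}.

For steep data, the breaking time is asymptotically that of the Burgers equation, as in \cite{HT}.

\begin{theorem}[Breaking time for $0<\alpha<1$]\label{thm:time}
Let $0<\alpha<1$ and $0<\epsilon<1$. There is $C_*=C_*(\alpha,\epsilon)$ such that every $\phi\in H^3(\mathbb{R})$ with
\begin{equation}\label{A:steep}
(\inf_{x\in\mathbb{R}}\phi'(x))^2>C_*(\|\phi'\|_{L^\infty}+\|\phi'''\|_{L^2})
\end{equation}
leads to wave breaking, and
\[
\frac{1-\epsilon}{|\inf_{x\in\mathbb{R}}\phi'(x)|}<T<\frac{1+\epsilon}{|\inf_{x\in\mathbb{R}}\phi'(x)|}.
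\]
\end{theorem}

All large multiples of any nonzero function in $H^3(\mathbb{R})$ satisfy \eqref{A:steep}. In the range of \cite{Hur17} we also find the exact rate, with no Gevrey assumption.

\begin{theorem}[Breaking rate for $0<\alpha<2/3$]\label{thm:rate}
Let $0<\alpha<2/3$. There are an integer $n\geq5$ and a constant $C_*$, depending only on $\alpha$, such that if $\phi\in H^n(\mathbb{R})$ and $(\inf\phi')^2>C_*\|\phi\|_{H^n}$, then wave breaking occurs and
\[
(T-t)\,m(t)\to-1\qquad\text{as $t\to T-$}.
\]
\end{theorem}

One might hope to drop the logarithm from \eqref{E:lifespan}. This is impossible, because a large rise in the datum can flatten a nearby drop through the dispersion.

\begin{theorem}[The logarithm is necessary]\label{thm:log}
Let $0<\alpha<1$. There is $c_0>0$, and there are data $\phi\in C^\infty_c(\mathbb{R})$, such that for $x=-3$ and $h=1$ we have $D>0$, the ratio $\Omega/D$ is arbitrarily large, and
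\[
\frac1T\leq\frac Dh-\frac{c_0}{h^\alpha}\log\frac\Omega D.
\]
\end{theorem}

The arguments in \cite{HT,Hur17,SW,BNR,OP} keep the dispersion negligible up to the singularity. A generic Burgers singularity concentrates at the length $(T-t)^{3/2}$, and at that length the dispersion is no longer of lower order once $\alpha\geq2/3$. The proof of Theorem~\ref{thm:main} does not describe the singularity at all. It follows second differences of the primitive of $u$ along characteristics. This is the classical semiconcavity argument for Hamilton--Jacobi equations (see \cite{CS}). The point is that \eqref{I:L} controls the resulting nonlocal term by the oscillation of $u$ at the same scale, so that no derivative is lost.

Several other ideas are borrowed. Averages of $u$ around a characteristic appear in \cite{CCG}. M{\ae}hlen and Xue \cite{MX} derived a height bound from a one-sided H\"older estimate and the $L^2$ norm, and a lifespan bound by reversing time. We use both deductions, but their estimate requires $K\in L^1(\mathbb{R})$, which excludes \eqref{E:main}. The energy identities \eqref{E:energy} are used as in \cite{HT,SW,BNR}, and the proof of Theorem~\ref{thm:rate} refines the method of those papers and of \cite{Hur17}.

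Apart from the local theory, Theorems~\ref{thm:main}--\ref{thm:rate} use only \eqref{I:L} and the fact that the symbol of $L$ is odd and purely imaginary. They therefore hold, with $\alpha=1/2$, for Whitham's original equation, whose symbol is $i\xi\sqrt{\tanh\xi/\xi}$. For \eqref{I:L} in that case, see \cite[Section~3]{BNR}.

\

Two questions are left open. For $2/3\leq\alpha<1$ we prove \eqref{def:breaking} and the averaged rate \eqref{E:average}, but not that the lower limit in \eqref{def:breaking} is a limit, as it is in \cite{HT} and in Theorem~\ref{thm:rate}. Also, our method says nothing about the blowup for $1<\alpha\leq3/2$ suggested by the computations in \cite{KS}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the standard local theory (see \cite{Kato,LPS}). If $\phi\in H^n(\mathbb{R})$ and $n\geq3$, then \eqref{E:main} has a unique maximal solution in $C([0,T);H^n)\cap C^1([0,T);H^{n-1})$. It depends continuously on $\phi$ and conserves the $L^2$ norm. The time $T$ does not depend on $n$, and $\|u(t)\|_{H^3}$ is unbounded if $T<\infty$. By continuous dependence, it is enough to derive energy inequalities for $H^\infty$ solutions.

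Unless indicated by a subscript, positive constants $C$ and $c$ depend only on $\alpha$. The characteristics are defined by
\[
\frac{dX}{dt}(t;a)=u(X(t;a),t),\qquad X(0;a)=a,
\]
and $X(t;\cdot)$ is an increasing diffeomorphism of $\mathbb{R}$ for each $t\in[0,T)$.

\

For $h\geq0$ let
\[
\omega_\pm(h,t)=\sup_{0\leq y-x\leq h}\pm(u(y,t)-u(x,t)),\qquad \omega=\max(\omega_+,\omega_-).
\]
These functions are nondecreasing in $h$. Let
\[
W(x,h,t)=\int_x^{x+h}u(y,t)~dy-\int_{x-h}^xu(y,t)~dy,
\]
and for $h>0$ let
\[
S_\pm(h,t)=\sup_{x\in\mathbb{R}}\frac{\pm W(x,h,t)}{h^2}\geq0.
\]
We have $|W|\leq h\omega(h,t)$ and $|\partial_xW|\leq2\omega(h,t)$. Hence \eqref{I:L} with $\delta=h$ gives
\begin{equation}\label{I:LW}
\|LW(\cdot,h,t)\|_{L^\infty}\leq Ch^{1-\alpha}\omega(h,t).
\end{equation}

\begin{lemma}\label{lem:S}
Let $h,\delta>0$. Whenever the interval of integration lies in $[0,T)$,
\begin{align}
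S_+(h,t)&\leq\frac1\delta+\frac{C}{h^{1+\alpha}}\int_{t-\delta}^t\omega(h,s)~ds,\label{I:past}\\
S_-(h,t)&\leq\frac1\delta+\frac{C}{h^{1+\alpha}}\int_t^{t+\delta}\omega\Big(\frac{t+\delta-s}{\delta}h,s\Big)~ds,\label{I:future}\\
S_+(h,t)&\leq S_+(h,0)+\frac{C}{h^{1+\alpha}}\int_0^t\omega(h,s)~ds.\label{I:fixed}
\end{align}
\end{lemma}

\begin{proof}
Write $u_\pm=u(x\pm h,t)$. Then $\partial_xW=u_++u_--2u$ and $\partial_hW=u_+-u_-$, and \eqref{E:main} gives
\[
\partial_tW=-LW-\tfrac12(u_+^2+u_-^2-2u^2).
\]
Let $X(s)$ be a characteristic and let $\eta(s)\geq0$ be affine. Completing squares and using \eqref{I:LW}, we find
\begin{align*}
\frac{d}{ds}W(X(s),\eta(s),s)&=(\eta')^2-\tfrac12(u_+-u-\eta')^2-\tfrac12(u-u_--\eta')^2-LW\\
&\leq(\eta')^2+C\eta^{1-\alpha}\omega(\eta,s).
\end{align*}
We integrate this along the characteristic through an arbitrary point $(x,t)$, recalling that $W=0$ when $h=0$. For \eqref{I:past}, let $\eta$ go from $0$ to $h$ on $[t-\delta,t]$. For \eqref{I:future}, let it go from $h$ to $0$ on $[t,t+\delta]$. For \eqref{I:fixed}, take $\eta\equiv h$.
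\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $h>0$ and $h_j=2^{-j}h$. At each fixed time,
\begin{align}
\pm(u(x+h)-u(x))&\leq\sum_{j=1}^\infty h_jS_\pm(h_j),\label{I:dyadic}\\
\omega(h)&\leq2hS_+(h)+3\omega_-(h).\label{I:rise}
\end{align}
\end{lemma}

\begin{proof}
Let $A_j$ and $B_j$ be the averages of $u$ over $[x,x+h_j]$ and $[x+h-h_j,x+h]$. Then $B_1-A_1=W(x+h_1,h_1)/h_1$, and for $j\geq2$,
\[
A_{j-1}-A_j=\frac{W(x+h_j,h_j)}{2h_j},\qquad B_j-B_{j-1}=\frac{W(x+h-h_j,h_j)}{2h_j}.
\]
Since $A_j\to u(x)$ and $B_j\to u(x+h)$, adding these identities proves \eqref{I:dyadic}.

Next let $x\leq y\leq x+h$. Then $u(y)$ exceeds the average of $u$ over $[x+h,x+2h]$ by at most $2\omega_-(h)$. The average over $[x-h,x]$ exceeds $u(x)$ by at most $\omega_-(h)$. The first average minus the second is $(W(x+h,h)+W(x,h))/h\leq2hS_+(h)$. This proves \eqref{I:rise}.
\end{proof}

Away from the two ends of its lifespan, the solution has a modulus of continuity that does not depend on the datum.

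\begin{lemma}\label{lem:interior}
For all $h>0$ and $0<t<T$,
\begin{equation}\label{I:interior}
\omega(h,t)\leq C\Big(h^{1-\alpha}+\frac ht+\frac h{T-t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\tau<T$, let $d(t)=\min(t,\tau-t)$, and let
\[
B=\sup_{h>0,\ 0<t<\tau}\frac{\omega(h,t)}{h^{1-\alpha}+h/d(t)}.
\]
This is finite, since it is at most $\tau\sup_{t\leq\tau}\|\partial_xu(t)\|_{L^\infty}$.

Let $\lambda\geq2$. Given $h$ and $t$, put $\mu=h^{-\alpha}+1/d(t)$ and $\delta=1/(\lambda\mu)\leq d(t)/2$. If $|s-t|\leq\delta$, then $d(s)\geq d(t)/2$, and so $\omega(h,s)\leq2Bh\mu$. Now \eqref{I:past} and \eqref{I:future} give
\[
S_\pm(h,t)\leq\lambda\mu+\frac{CB}{\lambda}h^{-\alpha}\leq\Big(\lambda+\frac{CB}\lambda\Big)\Big(h^{-\alpha}+\frac1{d(t)}\Big).
\]
We insert this in \eqref{I:dyadic}. Because $\alpha<1$, we have $\sum_jh_j^{1-\alpha}\leq Ch^{1-\alpha}$, and therefore
\[
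|u(x+h,t)-u(x,t)|\leq C\Big(\lambda+\frac B\lambda\Big)\Big(h^{1-\alpha}+\frac h{d(t)}\Big).
\]
The right side increases with $h$, so it also bounds $\omega(h,t)$. Thus $B\leq C(\lambda+B/\lambda)$. Choosing $\lambda=2\max(1,C)$ bounds $B$ in terms of $\alpha$ alone. Finally, let $\tau\to T$.
\end{proof}

The bound \eqref{I:interior} just fails to be integrable at $t=0$. The next lemma repairs this, and it is the source of the logarithm.

\begin{lemma}\label{lem:layer}
If $0<\tau<T$ and $\tau\leq h^\alpha$, then
\[
\int_0^{\tau/2}\omega(h,t)~dt\leq Ch\log\Big(2+\frac{\tau\omega(h,0)}h\Big).
\]
\end{lemma}

\begin{proof}
Let $0<t\leq\tau/2$ and $0<\rho\leq h$, and put $\delta=\frac\tau4(\rho/h)^\alpha$. Then $\delta\leq\rho^\alpha$ and $t+\delta\leq3\tau/4$. By \eqref{I:interior},
\[
\int_t^{t+\delta}\omega(\rho,s)~ds\leq C\rho\int_t^{t+\delta}\Big(\rho^{-\alpha}+\frac1s\Big)~ds\leq C\rho\log\frac\tau t.
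\]
Since $\rho^{-\alpha}\leq1/\delta$, it follows from \eqref{I:future} that
\[
S_-(\rho,t)\leq\frac C\tau\Big(\frac h\rho\Big)^\alpha\log\frac\tau t.
\]
By \eqref{I:dyadic}, $\omega_-(h,t)\leq C(h/\tau)\log(\tau/t)$. Hence $\int_0^{\tau/2}\omega_-(h,t)~dt\leq Ch$.

Let $F(t)=\int_0^t\omega(h,s)~ds$. From \eqref{I:rise}, \eqref{I:fixed} and $hS_+(h,0)\leq\omega(h,0)$, we get
\[
F'(t)\leq2\omega(h,0)+3\omega_-(h,t)+Ch^{-\alpha}F(t).
\]
As $\tau\leq h^\alpha$, Gronwall's inequality yields $F(t)\leq C(t\omega(h,0)+h)$ for $t\leq\tau/2$. In particular,
\[
F(t_*)\leq Ch,\qquad\text{where}\quad t_*=\frac{\tau}{2+\tau\omega(h,0)/h}.
\]
On $[t_*,\tau/2]$ we have $\omega(h,t)\leq Ch/t$ by \eqref{I:interior}. Integrating this finishes the proof.
\end{proof}

We now prove (i). We claim that for all $h>0$ and $0<\tau<T$,
\begin{equation}\label{I:S0}
S_-(h,0)\leq\frac1\tau+\frac C{h^\alpha}\log\Big(2+\frac{\tau\omega(h,0)}h\Big).
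\end{equation}
If $\tau\leq h^\alpha$, we apply \eqref{I:future} with $t=0$ and $\delta=\tau$. Lemma~\ref{lem:layer} bounds the integral over $[0,\tau/2]$. On $[\tau/2,\tau]$, the integrand $\omega(h(\tau-s)/\tau,s)$ is at most $Ch/\tau$ by \eqref{I:interior}. This gives \eqref{I:S0}. If $\tau>h^\alpha$, we use the case just proved with $h^\alpha$ in place of $\tau$, and enlarge $C$.

Let $x,h,D,\Omega$ be as in (i). Since $\omega(h_j,0)\leq\Omega$, the logarithm in \eqref{I:S0} at the scale $h_j$ is at most $(j+1)\log(2+\tau\Omega/h)$. Thus \eqref{I:dyadic} gives
\[
D\leq\frac h\tau+Ch^{1-\alpha}\log\Big(2+\frac{\tau\Omega}h\Big).
\]
We let $\tau$ increase to $\min(T,2h/D)$. Because $\Omega\geq D$, we obtain
\[
D\leq\max\Big(\frac hT,\frac D2\Big)+Ch^{1-\alpha}\log\frac{4\Omega}D.
\]
Whichever term attains the maximum, \eqref{E:lifespan} follows.

\

To prove (ii), we may assume $\phi\neq0$. Let $A=\|\phi\|_{L^\infty}=|\phi(x_0)|$ and $H=4\|\phi\|_{L^2}^2/A^2$. Each of the intervals $[x_0-H,x_0]$ and $[x_0,x_0+H]$ contains a point where $|\phi|\leq A/2$. So, whatever the sign of $\phi(x_0)$, there are $x$ and $0<h\leq H$ with $D\geq A/2$. Also $\Omega\leq2A$. By (i),
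\[
\frac A2\leq\frac HT+CH^{1-\alpha}.
\]
One of the two terms on the right is at least $A/4$. Therefore
\begin{equation}\label{I:tall}
A^3\leq\frac{16\|\phi\|_{L^2}^2}T\qquad\text{or}\qquad A^{3-2\alpha}\leq C\|\phi\|_{L^2}^{2-2\alpha}.
\end{equation}
Now fix $t\in[0,T)$. The datum $u(\cdot,t)$ has lifespan $T-t$. Since the symbol of $L$ is odd, $(x,s)\mapsto u(-x,t-s)$ is also a solution, so the datum $u(-\,\cdot,t)$ has lifespan at least $t$. Both data have the same $L^2$ norm as $\phi$. Applying \eqref{I:tall} to each of them proves \eqref{E:height}, after enlarging $C_0$.

\

It remains to prove (iii). Since $L$ is skew-adjoint, integration by parts gives
\begin{equation}\label{E:energy}
\frac d{dt}\int(\partial_x^ku)^2~dx=-b_k\int\partial_xu\,(\partial_x^ku)^2~dx,\qquad (b_1,b_2,b_3)=(1,5,7).
\end{equation}
Let
\[
q(t)=\exp\int_0^tm(s)~ds.
\]
As $m\leq0$, the function $q$ is nonincreasing, and \eqref{E:energy} implies
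\begin{equation}\label{I:energy}
\|\partial_x^ku(t)\|_{L^2}\leq\|\phi^{(k)}\|_{L^2}\,q^{-b_k/2}(t),\qquad k=1,2,3.
\end{equation}
By the local theory, it follows that
\begin{equation}\label{E:q0}
\text{if $T<\infty$, then $q(t)\to0$ as $t\to T-$.}
\end{equation}
Suppose $T<\infty$. The Gagliardo--Nirenberg inequality and \eqref{I:energy} give
\[
|m|\leq C\|\partial_xu\|_{L^2}^{3/4}\|\partial_x^3u\|_{L^2}^{1/4}\leq C_\phi q^{-5/4}.
\]
Hence $(q^{5/4})'=\frac54mq^{5/4}$ is bounded, and $q^{5/4}(t)\leq C_\phi(T-t)$ by \eqref{E:q0}. This proves \eqref{E:average}, which forces $\liminf_{t\to T-}m(t)=-\infty$. Finally, $u$ is bounded by \eqref{E:height}, because $\max(t,T-t)\geq T/2$. \qed

\section{Proof of Theorem \ref{thm:time}}\label{sec:time}

Write $p=\partial_xu$, and let a dot denote $\partial_t+u\partial_x$, the derivative along characteristics. Then
\begin{equation}\label{E:p}
\dot p=-p^2-Lp.
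\end{equation}
Since $u\in C^1([0,T);H^2)$, the function $m$ is locally Lipschitz. By \cite[Theorem~2.1]{CE98}, for almost every $t$ its derivative equals $\partial_tp$ at a point where $p(\cdot,t)$ attains its minimum. There $\partial_xp=0$, so $|m'+m^2|\leq\|Lp\|_{L^\infty}$. In terms of $q$,
\begin{equation}\label{I:q''}
q(0)=1,\qquad q'(0)=m(0),\qquad |q''|\leq q\|Lp\|_{L^\infty}\quad\text{a.e.}
\end{equation}
In this section, $N=\|\phi'\|_{L^\infty}+\|\phi'''\|_{L^2}$.

\begin{lemma}\label{lem:lower}
For $0<\epsilon<1$ there is $C_*=C_*(\alpha,\epsilon)$ with the following property. If $\mu\geq1$, $\inf\phi'\geq-\mu$ and $\mu^2\geq C_*N$, then $T>(1-\epsilon)/\mu$.
\end{lemma}

\begin{proof}
By \eqref{I:L}, interpolation and \eqref{I:energy},
\[
\|Lp\|_{L^\infty}\leq C(\|p\|_{L^\infty}+\|\partial_x^2p\|_{L^2})\leq C(\|p\|_{L^\infty}+Nq^{-7/2}).
\]
Since $p\geq m$, \eqref{E:p} shows that the derivative of $q|p|$ along a characteristic is at most $q\|Lp\|_{L^\infty}$. Hence
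\[
q(t)\|p(t)\|_{L^\infty}\leq N+C\int_0^t(q\|p\|_{L^\infty}+Nq^{-5/2})~ds.
\]
Let $I=[0,(1-\epsilon)/\mu]\cap[0,T)$, and suppose that $t\in I$ and $q(t)\geq\epsilon/2$. Gronwall's inequality gives $q\|Lp\|_{L^\infty}\leq C_\epsilon N$ on $[0,t]$. By \eqref{I:q''},
\[
q(t)\geq1-\mu t-C_\epsilon Nt^2\geq\epsilon-C_\epsilon/C_*\geq3\epsilon/4
\]
if $C_*$ is large. By continuity, $q\geq3\epsilon/4$ on all of $I$. The lemma now follows from \eqref{E:q0}.
\end{proof}

Assume \eqref{A:steep}, and let $\mu=-\inf\phi'$. Since $N\geq\mu$, we have $\mu>C_*$. Lemma~\ref{lem:lower} gives the lower bound for $T$.

For the upper bound, choose $x$ with $\phi'(x)=-\mu$, and let $h=1/\mu$. Interpolation gives $\|\phi''\|_{L^\infty}\leq CN$. So, for $C_*$ large,
\[
\frac Dh\geq\mu-\frac{CN}\mu\geq\Big(1-\frac C{C_*}\Big)\mu\geq\frac\mu2,\qquad
\frac\Omega D\leq\frac{2N}\mu\leq\mu.
\]
Then \eqref{E:lifespan} yields
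\[
\frac1{\mu T}\geq1-\frac C{C_*}-C_0\frac{1+\log\mu}{\mu^{1-\alpha}}>\frac1{1+\epsilon},
\]
provided that $C_*$, and with it $\mu$, is large enough. Wave breaking follows from Theorem~\ref{thm:main}(iii). \qed

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

For $\nu>0$, replacing $u(x,t)$ by $\nu u(x,\nu t)$ turns \eqref{E:main} into
\begin{equation}\label{E:nu}
\partial_tu+\nu Lu+u\partial_xu=0
\end{equation}
and divides the lifespan by $\nu$. We keep the letters $u,\phi,p,m,q,T$ for the rescaled objects. Then \eqref{I:energy} and \eqref{E:q0} still hold, and so do \eqref{E:p} and \eqref{I:q''} with $\nu L$ in place of $L$. The conclusion of the theorem is unaffected by the rescaling.

Choose $\nu$ so that $m(0)=-1$, and now let $N=\|\phi\|_{H^n}$ be the norm of the rescaled datum. It bounds $\|\phi'\|_{L^\infty}$ and $\|\phi'''\|_{L^\infty}$, so $N\geq1$. The hypothesis becomes $\nu N<1/C_*$.

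\

We claim that for all $x\in\mathbb{R}$ and $t\in[0,T)$,
\begin{equation}\label{claim:rate}
-2\leq q'\leq-\frac12,\qquad q\,p\leq\frac2{t+1/N},\qquad q^4\partial_x^3u\leq2N.
\end{equation}
These hold with room to spare at $t=0$. By continuity, it suffices to assume them on an interval $[0,T_1]$ and to improve them there.

The first bound gives $T_1\leq2$ and $|m|\leq2/q$. It also gives, for $r>0$ with $r\neq1$,
\begin{equation}\label{I:qs}
\int_0^ts^{-1/2}q^{-r}(s)~ds\leq C_r\max(1,q^{1-r}(t)).
\end{equation}
Indeed, $q\geq1/2$ for $s\leq1/4$, while $s^{-1/2}\leq-4q'$ for $s\geq1/4$.

If $|f|\leq A$ and $f''\leq B$ on $\mathbb{R}$, Taylor's formula gives $h|f'|\leq2A+Bh^2/2$ for all $h>0$, whence $|f'|\leq2\sqrt{AB}$. Applying this to $f=p$, we obtain from \eqref{claim:rate} that
\begin{equation}\label{I:low}
\|p\|_{L^\infty}\leq\frac{6}{(t+1/N)q}\leq3\Big(\frac Nt\Big)^{1/2}q^{-1},\qquad
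\|\partial_x^2u\|_{L^\infty}\leq C\Big(\frac Nt\Big)^{1/2}q^{-5/2}.
\end{equation}
By \eqref{I:L} with $\delta=q^{3/2}$, we have $q\|Lp\|_{L^\infty}\leq C(N/t)^{1/2}q^{-3\alpha/2}$. Since $\alpha<2/3$, \eqref{I:qs} gives
\begin{equation}\label{I:Lp}
\int_0^{T_1}\nu q\|Lp\|_{L^\infty}~dt\leq\frac C{C_*}.
\end{equation}
So $|q'+1|\leq C/C_*$ by \eqref{I:q''}. Moreover, $w=p-(t+1/N)^{-1}$ is nonpositive at $t=0$, and $\dot w\leq\nu\|Lp\|_{L^\infty}$ wherever $w>0$. As $q$ is nonincreasing, it follows that
\[
q\,p\leq\frac1{t+1/N}+\frac C{C_*}.
\]
For $C_*$ large, this improves the first two bounds in \eqref{claim:rate}.

\

For the third bound, we first show that
\begin{equation}\label{I:high}
\|\partial_x^ku\|_{L^2}\leq C_kN^{(k-1)/2}q^{1-3k/2},\qquad 3\leq k\leq n.
\end{equation}
For $k=3$ this is \eqref{I:energy}. Let $k\geq4$. The Gagliardo--Nirenberg inequalities, applied to $\partial_x^2u$, give
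\[
\|\partial_x^ju\,\partial_x^{k+1-j}u\|_{L^2}\leq C_k\|\partial_x^2u\|_{L^\infty}\|\partial_x^{k-1}u\|_{L^2},\qquad2\leq j\leq k-1.
\]
The other terms of $\partial_x^k(u\partial_xu)$ contribute $-(k+\frac12)\int p(\partial_x^ku)^2dx$ to $\frac12\frac d{dt}\|\partial_x^ku\|_{L^2}^2$. Hence, by \eqref{I:low} and induction,
\[
\frac d{dt}\big(q^{k+1/2}\|\partial_x^ku\|_{L^2}\big)\leq C_kq^{k+1/2}\|\partial_x^2u\|_{L^\infty}\|\partial_x^{k-1}u\|_{L^2}
\leq C_k\frac{N^{(k-1)/2}}{t^{1/2}q^{(k-1)/2}}.
\]
Integrating with the help of \eqref{I:qs} proves \eqref{I:high}.

Let $\sigma=(1+\alpha)/(n-5/2)$. By \eqref{I:L} and the Gagliardo--Nirenberg inequalities,
\[
\|L\partial_x^3u\|_{L^\infty}\leq C\|\partial_x^3u\|_{L^\infty}^{1-\alpha}\|\partial_x^4u\|_{L^\infty}^\alpha
\leq C_n\|\partial_x^2u\|_{L^\infty}^{1-\sigma}\|\partial_x^nu\|_{L^2}^\sigma.
\]
By \eqref{I:low} and \eqref{I:high}, this is at most
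\[
C_nt^{-1/2}N^{(1+\sigma(n-2))/2}q^{-(5+\sigma(3n-7))/2}.
\]
As $n\to\infty$, the exponent of $N$ tends to $1+\alpha/2<2$, and that of $1/q$ tends to $4+3\alpha/2<5$. We fix $n=n(\alpha)$ so large that $q^4\|L\partial_x^3u\|_{L^\infty}\leq CN^2t^{-1/2}q^{-r}$ for some $r\in(0,1)$.

The function $v=\partial_x^3u$ satisfies
\[
\dot v=-4pv-3(\partial_x^2u)^2-\nu Lv,
\]
and the square has a favorable sign. Wherever $v>0$, the derivative of $q^4v$ along a characteristic is therefore at most $\nu q^4\|Lv\|_{L^\infty}$. By \eqref{I:qs},
\[
q^4v\leq N+C\nu N^2\leq(1+C/C_*)N.
\]
This improves the third bound, and \eqref{claim:rate} is proved.

\

It follows that $T\leq2$, so the wave breaks by Theorem~\ref{thm:main}(iii). By \eqref{I:q''} and \eqref{I:Lp}, $q'$ has a limit as $t\to T-$, and this limit is negative. Also $q\to0$ by \eqref{E:q0}. Therefore $(T-t)m=(T-t)q'/q\to-1$. \qed

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

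We work with \eqref{E:nu}, where now
\[
\nu=\frac\kappa{\log(1/\theta)}.
\]
Here $\kappa>0$ will be small depending on $\alpha$, and $\theta>0$ will be small depending on $\alpha$ and $\kappa$. The constants $C$ and $c$ depend on neither. Observe that
\begin{equation}\label{I:kappa}
\int_0^\kappa\frac\nu{t+\theta}~dt\leq\kappa.
\end{equation}
Choose $\phi\in C_c^\infty(\mathbb{R})$ such that
\begin{gather*}
\phi'(a)=\frac1{\theta+a^4}\ \text{ for $|a|\leq1$},\qquad |\phi'(a)|\leq1\ \text{ for $|a|\geq1$},\qquad \|\phi''\|_{H^1(|a|>1)}\leq C,\\
\phi'=-1\ \text{ on $[-3,-2]$},\qquad \phi'\geq-1/2\ \text{ outside $[-4,-1]$}.
\end{gather*}
The requirement $\int\phi'=0$ is met by setting $\phi'=-1/2$ on an interval of suitable length in $(2,\infty)$. The steep rise near $a=0$ will open into a fan of slope about $1/t$, and we shall measure the effect of this fan on $[-4,-1]$.

\

We regard functions of the label $a$ as functions of $x=X(t;a)$, and conversely. For $t\leq\kappa$, let
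\[
g=t+\theta+\min(1,a^4),\qquad \ell=g^{1/4},\qquad r=(t+\theta)^{1/4},
\]
so that $\dot g=1$, $r\leq1$ and $r\leq\ell\leq2^{1/4}$. We claim that for $t\in[0,\kappa]\cap[0,T)$,
\begin{equation}\label{claim:fan}
\tfrac23\leq gp\leq2\ \text{ for $|a|\leq1$},\qquad |p|\leq2\ \text{ for $|a|\geq1$}.
\end{equation}
Again these hold with room to spare at $t=0$, so we assume them on an interval $[0,T_1]$ and improve them there.

They imply $p\geq-2$ and $|p|\leq4/g\leq4r^{-4}$. Since $\partial_aX=\exp\int_0^tp~ds$, they also imply
\begin{equation}\label{I:J}
\partial_aX\geq e^{-2}\ \text{ for all $a$},\qquad \partial_aX\leq e^4\ \text{ for $|a|\geq t^{1/4}$}.
\end{equation}
As $|\partial_a\ell|\leq1$, we have $|\partial_x\ell|\leq C$. Let
\[
E_1=\|\ell^5\partial_xp\|_{L^2},\qquad E_2=\|\ell^8\partial_x^2p\|_{L^2}.
\]
For $t=0$ and $|a|\leq1$ we have $|\partial_x^jp|\leq C\ell^{-4-j}$, $j=1,2$. Hence $E_1(0)+E_2(0)\leq C$. By the Sobolev inequality,
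\begin{equation}\label{I:px}
\|\ell^8\partial_xp\|_{L^\infty}\leq C(E_1+E_2).
\end{equation}

\begin{lemma}\label{lem:weighted}
$E_1+E_2\leq C$ on $[0,T_1]$.
\end{lemma}

\begin{proof}
Write $f_j=\partial_x^jp$. Differentiating \eqref{E:nu} and integrating by parts, we find
\begin{align*}
\frac d{dt}E_1^2&=\int\Big(\frac5{2g}-5p\Big)\ell^{10}f_1^2~dx-2\nu\int\ell^{10}f_1Lf_1~dx,\\
\frac d{dt}E_2^2&=\int\Big(\frac4g-7p\Big)\ell^{16}f_2^2~dx+2\int\partial_x(\ell^{16})f_1^3~dx-2\nu\int\ell^{16}f_2Lf_2~dx.
\end{align*}
By \eqref{claim:fan}, the two expressions in large parentheses are negative for $|a|\leq1$ and bounded for $|a|\geq1$. By \eqref{I:px}, the cubic term is at most $Cr^{-3}(E_1+E_2)E_1^2$.

For the nonlocal terms, let $(j,\gamma)=(1,5)$ or $(2,8)$. Since $K$ is odd,
\[
\int\ell^{2\gamma}f_jLf_j~dx=\iint_{\ell(y)<\ell(x)}K(x-y)(\ell^{2\gamma}(x)-\ell^{2\gamma}(y))f_j(x)f_j(y)~dy\,dx.
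\]
Let $I_x=\{y:\ell(y)<\ell(x)/2\}$. Whenever $\ell(y)<\ell(x)$,
\[
|\ell^{2\gamma}(x)\mathbf{1}_{y\notin I_x}-\ell^{2\gamma}(y)|\leq C\min\Big(1,\frac{|x-y|}r\Big)\ell^\gamma(x)\ell^\gamma(y).
\]
For $y\notin I_x$, this holds because $\ell$ is Lipschitz and $\ell(y)$ is comparable to $\ell(x)$. For $y\in I_x$, it holds because $|x-y|\geq cr$. Since $\int|K(z)|\min(1,|z|/r)~dz\leq Cr^{-\alpha}$, Young's inequality gives
\begin{equation}\label{I:comm}
\Big|\int\ell^{2\gamma}f_jLf_j~dx\Big|\leq Cr^{-\alpha}E_j^2+E_j\|\ell^\gamma R_j\|_{L^2},
\end{equation}
where $R_j(x)=\int_{I_x}K(x-y)f_j(y)~dy$.

Suppose that $x=X(t;a)$ and that $I_x$ is not empty. Then $\min(1,a^4)>15r^4$. Hence $|a|\geq r$ and $\ell(x)\leq C\min(1,|a|)$. The set $I_x$ is an interval, at whose endpoints $\ell=\ell(x)/2$. Its points have labels of modulus less than $|a|/2$, so its distance from $x$ is at least $c|a|$ by \eqref{I:J}. We integrate by parts $j$ times, and use $|p|\leq4r^{-4}$ and \eqref{I:px}, to get
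\begin{align*}
|R_1(x)|&\leq Cr^{-4}|a|^{-1-\alpha},\\
|R_2(x)|&\leq C\ell^{-8}(x)|a|^{-1-\alpha}(E_1+E_2)+Cr^{-4}|a|^{-2-\alpha}.
\end{align*}
Since $dx\leq e^4da$ for $|a|\geq r$, it follows that
\[
\|\ell^5R_1\|_{L^2}\leq Cr^{-4},\qquad \|\ell^8R_2\|_{L^2}\leq Cr^{-2}(E_1+E_2)+Cr^{-4}.
\]

Together with \eqref{I:comm}, these bounds show that
\[
\frac d{dt}E_j^2\leq C(r^{-3}+\nu r^{-4})(1+E_j^2)
\]
for $j=1$. The time integral of $r^{-3}+\nu r^{-4}$ is bounded, by $r^{-3}\leq t^{-3/4}$ and \eqref{I:kappa}. Thus $E_1\leq C$. The same differential inequality then holds for $j=2$, and so $E_2\leq C$.
\end{proof}

By Lemma~\ref{lem:weighted} and \eqref{I:px}, $|\partial_xp|\leq Cg^{-2}$. We split \eqref{def:L} at $|y|=c\ell(x)$, with $c$ so small that $\ell(x-y)\geq\ell(x)/2$ on the inner part. This gives
\[
|Lp|\leq Cg^{-2}+C\ell^{-\alpha}r^{-4}\leq\frac C{g\,(t+\theta)}.
\]
For $|a|\leq1$, the function $1/p-g$ vanishes at $t=0$. Its derivative along characteristics is $\nu Lp/p^2$, which is at most $C\nu g/(t+\theta)$ in modulus. For $|a|\geq1$, we have $|\dot p|\leq4+C\nu/(t+\theta)$. Since $g$ increases with $t$, \eqref{I:kappa} gives
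\begin{equation}\label{I:improved}
|1/p-g|\leq C\kappa g\ \text{ for $|a|\leq1$},\qquad |p-\phi'(a)|\leq C\kappa\ \text{ for $|a|\geq1$}.
\end{equation}
Fix $\kappa\leq1/16$ so that $C\kappa\leq1/4$ here. Then \eqref{I:improved} improves \eqref{claim:fan}, which proves the claim. In particular $m\geq-2$ on $[0,\kappa]\cap[0,T)$, and $T>\kappa$ by \eqref{E:q0}.

\

Now let $a\in[-4,-1]$, $t\leq\kappa$ and $x=X(t;a)$. By \eqref{def:L},
\[
-Lp(x)=c_\alpha\int_0^\infty\frac{p(x+y)-p(x-y)}{y^{1+\alpha}}~dy.
\]
The part $y\leq c$ is bounded, by the estimate for $\partial_xp$. For all $y>0$ we have $p(x-y)\leq2$ and $p(x+y)\geq-2$. By \eqref{I:J}, the interval $\Gamma=X(t;[-t^{1/4},t^{1/4}])$ lies to the right of $x$, at a distance between $c$ and $C$. Consequently
\[
-Lp(x)\geq-C+c_\alpha\int_\Gamma\frac{p(z)}{(z-x)^{1+\alpha}}~dz,
\]
and the last integral is nonnegative.

Suppose in addition that $t\geq\sqrt\theta$. On $\Gamma$ we have $g\leq3t$, and so $p\geq2/(9t)$. For labels of modulus at most $\theta^{1/4}$, the bound $p\geq2/(3g)$ gives $\partial_aX\geq(t/(2\theta))^{2/3}$. The length of $\Gamma$ is thus at least $2\theta^{1/4}(2\sqrt\theta)^{-2/3}\geq1$. We conclude that, for some $c_1=c_1(\alpha)\in(0,1)$,
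\[
-Lp(x)\geq-C+\frac{c_1}t\mathbf{1}_{t\geq\sqrt\theta}.
\]
Integrating $\dot p=-p^2-\nu Lp$, we find for $\sqrt\theta\leq t_1\leq\kappa$ that
\[
p(X(t_1;a),t_1)\geq-1-Ct_1+c_1\nu\log\frac{t_1}{\sqrt\theta}=-1-Ct_1+\frac{c_1\kappa}2+c_1\nu\log t_1.
\]
Let $\beta=c_1\kappa/4$, and fix $t_1\in(0,\kappa]$ with $Ct_1\leq\beta/2$. For $\theta$ small, the right side is at least $-1+\beta$. For all other labels, $p\geq-3/4$ by \eqref{I:improved}. With Lemma~\ref{lem:weighted}, we have shown that
\[
m(t_1)\geq-(1-\beta),\qquad \|p(t_1)\|_{L^\infty}+\|\partial_x^2p(t_1)\|_{L^2}\leq Ct_1^{-2},
\]
where $\beta$ and $t_1$ do not depend on $\theta$.

\

Finally, we return to \eqref{E:main} with the datum $\phi/\nu$, and let $T$ denote its lifespan. At time $\nu t_1$ its solution equals $u(\cdot,t_1)/\nu$. We apply Lemma~\ref{lem:lower} to this function, with
\[
\mu=\frac{1-\beta}\nu,\qquad 1-\epsilon=\frac{1-\beta}{1-\beta/2},\qquad N\leq\frac C{\nu t_1^2}.
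\]
The hypotheses hold for $\theta$ small, because $\nu\to0$ as $\theta\to0$. Hence
\[
\frac1T\leq\frac{1-\beta/2}\nu=\frac1\nu-\frac{c_1}8\log\frac1\theta.
\]
For $x=-3$ and $h=1$ we have $D=1/\nu$ and $\frac12\theta^{-3/4}\leq\Omega/D\leq1/\theta$. Letting $\theta\to0$ proves the theorem with $c_0=c_1/8$. \qed

\begin{thebibliography}{CCG10}

\bibitem[BNR26]{BNR}
E.~Botelho, K.~T. Nguyen, and M.~Roy, \emph{Wave breaking for perturbed Burgers equations}, arXiv:2605.17134 (2026).

\bibitem[BN14]{BN}
A.~Bressan and K.~T. Nguyen, \emph{Global existence of weak solutions for the Burgers--Hilbert equation}, SIAM J. Math. Anal. \textbf{46} (2014), 2884--2904.

\bibitem[CS04]{CS}
P.~Cannarsa and C.~Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, Boston, 2004.

\bibitem[CCG10]{CCG}
A.~Castro, D.~C\'ordoba, and F.~Gancedo, \emph{Singularity formations for a surface wave model}, Nonlinearity \textbf{23} (2010), 2835--2847.

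\bibitem[CE98]{CE98}
A.~Constantin and J.~Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. \textbf{181} (1998), 229--243.

\bibitem[Hur12]{Hur12}
V.~M. Hur, \emph{On the formation of singularities for surface water waves}, Commun. Pure Appl. Anal. \textbf{11} (2012), 1465--1474.

\bibitem[Hur17]{Hur17}
V.~M. Hur, \emph{Wave breaking in the Whitham equation}, Adv. Math. \textbf{317} (2017), 410--437.

\bibitem[HT14]{HT}
V.~M. Hur and L.~Tao, \emph{Wave breaking for the Whitham equation with fractional dispersion}, Nonlinearity \textbf{27} (2014), 2937--2949.

\bibitem[Kat75]{Kato}
T.~Kato, \emph{Quasi-linear equations of evolution, with applications to partial differential equations}, Lecture Notes in Math., vol.~448, Springer, 1975, pp.~25--70.

\bibitem[KS15]{KS}
C.~Klein and J.-C. Saut, \emph{A numerical approach to blow-up issues for dispersive perturbations of Burgers' equation}, Phys. D \textbf{295/296} (2015), 46--65.

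\bibitem[LPS14]{LPS}
F.~Linares, D.~Pilod, and J.-C. Saut, \emph{Dispersive perturbations of Burgers and hyperbolic equations I: local theory}, SIAM J. Math. Anal. \textbf{46} (2014), 1505--1537.

\bibitem[MX23]{MX}
O.~I.~H. M{\ae}hlen and J.~Xue, \emph{One-sided H\"older regularity of global weak solutions of negative order dispersive equations}, J. Differential Equations \textbf{364} (2023); arXiv:2107.01039.

\bibitem[NS94]{NS94}
P.~I. Naumkin and I.~A. Shishmar\"ev, \emph{Nonlinear nonlocal equations in the theory of waves}, Transl. Math. Monogr., vol.~133, Amer. Math. Soc., 1994.

\bibitem[OP24]{OP}
S.-J. Oh and F.~Pasqualotto, \emph{Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2107.07172.

\bibitem[SW22]{SW}
J.-C. Saut and Y.~Wang, \emph{The wave breaking for Whitham-type equations revisited}, SIAM J. Math. Anal. \textbf{54} (2022); arXiv:2006.03803.

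\bibitem[Whi74]{Whitham}
G.~B. Whitham, \emph{Linear and nonlinear waves}, Wiley, New York, 1974.

\bibitem[Yan21]{Yang}
R.~Yang, \emph{Shock formation of the Burgers--Hilbert equation}, SIAM J. Math. Anal. \textbf{53} (2021), 5756--5802.

\end{thebibliography}

\end{document}
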